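\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\I}{\mathscr I}
\newcommand{\Q}{\mathscr Q}
\newcommand{\PP}{\mathscr P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}

\title{\bf Unbounded Perturbations of Modified Log-Sobolev Inequalities and Entropy Tensorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
The modified log-Sobolev inequality for jump processes and the approximate tensorization of entropy are shown to be stable under Lipschitz perturbations of the potential, with dimension-free constants of optimal exponential growth. For reversible jump processes it is enough that a one-sided gradient of the perturbation be exponentially integrable, and we find the optimal threshold. This extends the Aida--Shigekawa theorem from diffusions to entropy inequalities without a chain rule.
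\end{abstract}

\noindent AMS subject classification: 60E15, 60J76, 39B62.\\
Keywords: modified log-Sobolev inequality; approximate tensorization; jump process; Glauber dynamics; perturbation.

\section{Introduction}

Exponential decay of relative entropy along a Markov semigroup amounts to an inequality between the entropy and its rate of dissipation. For a diffusion this is the log-Sobolev inequality. For a jump process it is the weaker \emph{modified} log-Sobolev inequality \cite{BL,BT,Wu}, and for the Glauber dynamics a similar role is played by the approximate tensorization of entropy \cite{CMT,CLV}. These inequalities can be checked directly only for measures with special structure. One therefore wants to know which changes of measure $\mu\mapsto\e^V\mu$ preserve them.

All three survive when $V$ is bounded, by the argument of Holley and Stroock \cite{HS}. For diffusions, Aida and Shigekawa \cite{AS} (see also \cite{A}) proved much more: the log-Sobolev inequality persists if $|\nabla V|^2$ has a large enough exponential moment, and so whenever $V$ is Lipschitz. Explicit dimension-free constants are given in \cite{CG} for small Lipschitz constants, and in \cite{BP,FMS} for strongly log-concave $\mu$. For non-local Dirichlet forms, Chen, Wang and Wang \cite{CWW} studied unbounded perturbations of super and weak Poincar\'e inequalities. They also showed that the log-Sobolev inequality survives Lipschitz perturbations when the jumps have finite range.

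These results do not reach the other two inequalities. A Poisson process with diffuse intensity satisfies the modified log-Sobolev inequality, and every product of non-atomic measures satisfies the tensorization of entropy, but the corresponding jump forms satisfy no super Poincar\'e inequality. Even on a finite space, passing through the log-Sobolev inequality may cost the logarithm of the smallest transition probability \cite{STY}, and some familiar localization tools fail for the modified inequality \cite{M18}. Gibbs perturbations have been treated under conditions of Dobrushin type \cite{CMT,DP,EHS}, which are uniform in the volume but require weak interaction. As far as we know, it has remained open whether the Aida--Shigekawa theorem holds for either inequality, even for a Lipschitz perturbation of a Poisson process or of a general product measure.

We show that it does, with no smallness, curvature or compactness assumption. If $V$ is Lipschitz, Herbst's argument gives a constant $\sigma$ with $\log\mu(\e^{t(V-\mu(V))})\le\sigma t^2$. For reversible jump processes and for approximate tensorization, we prove that the constant of the inequality is multiplied by at most
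\[
\exp\big[\sigma+O(1+\sqrt\sigma)\big],
\]
and examples show that the term $\sigma$ cannot be improved. For reversible jump processes we also replace the Lipschitz condition by an integrability condition with optimal threshold.

Let $(E,\mathscr F,\mu)$ be a probability space, and let $\PP$ be the set of measurable $f$ with $0<\inf f\le\sup f<\infty$. For a probability measure $\rho$, let $\Ent_\rho(f)=\rho(f\log f)-\rho(f)\log\rho(f)$. All measures and kernels are assumed to be countable sums of finite ones. Given a kernel $q$ on $E$, put
\[
\Gamma(f,g)(x)=\frac12\int_E(f(y)-f(x))(g(y)-g(x))\,q(x,\dd y).
\]
We call $q$ \emph{reversible} if $\mu(\dd x)q(x,\dd y)$ is symmetric. The modified log-Sobolev inequality reads
\begin{equation}\label{mls}
\Ent_\mu(f)\le C\mu(\Gamma(f,\log f)),\quad f\in\PP.
\end{equation}
Next, let $E=E_1\times\dots\times E_N$ be a product of standard Borel spaces. Let $\mu_i^x$ be the conditional law of the $i$-th coordinate given the others, viewed as a measure on the fibre $\{y:y_j=x_j\text{ for }j\ne i\}$. The approximate tensorization of entropy reads
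\begin{equation}\label{at}
\Ent_\mu(f)\le C\sum_{i=1}^N\int_E\Ent_{\mu_i^x}(f)\,\mu(\dd x),\quad f\in\PP.
\end{equation}

For a measurable real function $V$ with $\mu(\e^V)=1$, let $\mu_V=\e^V\mu$. In \eqref{at} we simply replace $\mu$ by $\mu_V$. In \eqref{mls} we replace $\mu$ by $\mu_V$ and keep $\Gamma$, as in \cite{CWW}. For reversible $q$ this corresponds to the jump kernel $\frac12(1+\e^{V(y)-V(x)})q(x,\dd y)$. If $V$ changes by at most $K$ in one jump, this kernel is within a factor $\e^K$ of the Metropolis kernel.

To treat both inequalities at once, let $B(a,b)=a\log(a/b)-a+b\ge0$ for $a,b>0$. A \emph{dissipation} is a functional
\begin{equation}\label{diss}
\I(f)=\int_{E\times E}B(f(x),f(y))\,J(\dd x,\dd y)+\int_Z\Ent_{\rho_z}(f)\,m(\dd z)\in[0,\infty],
\end{equation}
where $J,m$ are measures and $\rho$ is a probability kernel from a measurable space $Z$ to $E$. Its quadratic form is
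\[
\Q(u)=\int_{E\times E}(u(x)-u(y))^2\,\tilde J(\dd x,\dd y),\qquad \tilde J=J+\frac12\int_Z\rho_z\otimes\rho_z\,m(\dd z).
\]
The sum in \eqref{at} is a dissipation. So is $\mu(\Gamma(f,\log f))$, with $J$ the symmetrization of $\mu(\dd x)q(x,\dd y)$ and $\Q(u)=2\mu(\Gamma(u,u))$.

Section 2 explains how to remove a defect from an inequality between entropy and dissipation. Sections 3 and 4 treat perturbations of \eqref{mls} and \eqref{at} respectively. The letter $c$ denotes absolute constants, which may change from line to line. We often use the standard relations
\begin{align}
\rho(B(f,b))&=\Ent_\rho(f)+B(\rho(f),b),\quad b>0,\label{var}\\
\rho(gF)&\le\Ent_\rho(g)+\rho(g)\log\rho(\e^F),\quad g\ge0.\label{young}
\end{align}

\section{Tightening of entropy inequalities}

Let $\I$ be a dissipation. We consider the defective inequality
\begin{equation}\label{def}
\Ent_\mu(f)\le C\I(f)+D\mu(f),\quad f\in\PP,
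\end{equation}
which is called \emph{tight} if $D=0$, and the Poincar\'e inequality
\begin{equation}\label{poi}
\Var_\mu(u)\le P\Q(u),\quad u\text{ bounded and measurable}.
\end{equation}
We call $\I$ \emph{irreducible} if both marginals of $\tilde J$ vanish on $\mu$-null sets and every bounded $u$ with $\Q(u)=0$ is $\mu$-a.e.\ constant.

\begin{thm}\label{T1}
Assume \eqref{def} for some $C>0$ and $D\ge0$.
\begin{itemize}
\item[$(1)$] For all $f\in\PP$, we have $\Ent_\mu(f)\le C\I(f)+(3D+4)\Var_\mu(\sqrt f)$. In particular, \eqref{poi} implies the tight inequality with constant $C+(3D+4)P$.
\item[$(2)$] If, for some $W>0$,
\begin{equation}\label{wp}
\Var_\mu(v)\le W\Q(v)+\e^{-16D-19}\quad\text{for all measurable }v:E\to[0,1],
\end{equation}
then \eqref{poi} holds with $P=48(C\vee W)$.
\item[$(3)$] If $\I$ is irreducible, then the tight inequality holds with some constant.
\end{itemize}
\end{thm}

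For the log-Sobolev inequality, (1) is Rothaus' lemma \cite{R}. A quantum version, which also starts from the quadratic energy of $\sqrt f$, is used in \cite{CPS}. Rothaus' test function $(\sqrt f-\mu(\sqrt f))^2$ is of no use here, since it may have zeros and infinite dissipation. Assertions (2) and (3) are entropic counterparts of results of R\"ockner and Wang \cite{RW} and of Miclo and Wang \cite{M15,W14}. Their proofs use truncation by dyadic levels \cite{BCLS} and the multiplication of almost invariant functions, which is familiar in ergodic theory \cite{JS}.

We need two lemmas. Write $I(a,b)$ for the interval with endpoints $a$ and $b$.

\begin{lem}\label{L1}
If $T:(0,\infty)\to(0,\infty)$ is non-decreasing and Lipschitz, then
\begin{equation}\label{int}
B(T(a),T(b))=\int_{I(a,b)}|T(a)-T(t)|\,(\log T)'(t)\,\dd t.
\end{equation}
Moreover,
\begin{equation}\label{sq}
(\sqrt a-\sqrt b)^2\le B(a,b)\le\Big(2+\log^+\frac ab\Big)(\sqrt a-\sqrt b)^2,
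\end{equation}
and for $f\in\PP$,
\begin{equation}\label{comp}
\Var_\mu(\sqrt f)\le\Ent_\mu(f),\qquad \Q(\sqrt f)\le\I(f)\le\Big(2+\log\frac{\sup f}{\inf f}\Big)\Q(\sqrt f).
\end{equation}
The tight inequality with constant $C$ implies \eqref{poi} with $P=2C$.
\end{lem}

\begin{proof}
Formula \eqref{int} follows from $B(a,b)=\int_{I(a,b)}|a-t|\,t^{-1}\dd t$ by a change of variables. For \eqref{sq} we may take $b=1$ and $a=u^2$. Then
\[
B(u^2,1)=2\int_{I(u,1)}|u-s|\Big(1+\frac us\Big)\dd s,\qquad 2\int_{I(u,1)}|u-s|\,\dd s=(u-1)^2.
\]
This gives the lower bound, and also the upper bound when $u\le1$. For $u>1$,
\[
B(u^2,1)=2(u-1)^2+2\int_1^u\frac{(u-s)^2}{s}\,\dd s\le(2+2\log u)(u-1)^2.
\]
Now \eqref{comp} follows from \eqref{sq} and \eqref{var}, with $b=\rho(f)$ for the lower bounds and $b=\rho(\sqrt f)^2$ for the upper bound. For the last assertion, take $f=(n+u)^2$ in \eqref{comp} and let $n\to\infty$.
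\end{proof}

The next lemma replaces Rothaus' centering by an average over truncation levels.

\begin{lem}\label{L2}
Let $0<\vv\le4$ and $T_r(a)=(a-r)^++\vv$. There is a measure $\pi$ on $[4,\infty)$, of total mass at most one, such that for all $a>0$ and $f\in\PP$,
\[
\int B(T_r(a),\vv)\,\pi(\dd r)=B(a\vee4,4),\qquad \int\I(T_r\circ f)\,\pi(\dd r)\le\I(f).
\]
\end{lem}

\begin{proof}
We first construct $\pi$ so that
\begin{equation}\label{vol}
\int_{[4,t]}\frac{\pi(\dd r)}{t-r+\vv}=\frac1t,\quad t\ge4.
\end{equation}
Take $\pi(\dd r)=\frac\vv4\delta_4(\dd r)+p(r-4)\,\dd r$ with $p$ continuous, and put $s=t-4$. After multiplication by $s+\vv$, equation \eqref{vol} becomes
\begin{equation}\label{vol2}
\frac\vv4+\int_0^s\frac{s+\vv}{s-v+\vv}\,p(v)\,\dd v=\frac{s+\vv}{s+4}.
\end{equation}
The two sides agree at $s=0$. Hence \eqref{vol2} is equivalent to the differentiated equation
\[
\frac{s+\vv}{\vv}\,p(s)=\frac{4-\vv}{(s+4)^2}+\int_0^s\frac{v\,p(v)}{(s-v+\vv)^2}\,\dd v.
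\]
This is a Volterra equation of the second kind with continuous non-negative data. Its Neumann series converges locally uniformly to a solution $p\ge0$. In \eqref{vol2} the integrand is at least $p(v)$ and the right side is at most one, so $\pi$ has mass at most one.

The map $T_r$ is $1$-Lipschitz, and $(\log T_r)'(t)=1_{\{t>r\}}/(t-r+\vv)$. By \eqref{int} and \eqref{vol},
\begin{equation}\label{avg}
\int B(T_r(a),T_r(b))\,\pi(\dd r)\le\int_{I(a,b)}1_{\{t>4\}}\frac{|a-t|}{t}\,\dd t\le B(a,b).
\end{equation}
If $a\ge b=4$, both inequalities are equalities, since $T_r(a)-T_r(t)=a-t$ for $r<t<a$. This proves the first formula, which is trivial for $a\le4$. The second follows from \eqref{avg}, because \eqref{var} gives
\[
\Ent_\rho(T_r\circ f)\le\rho\big(B(T_r\circ f,T_r(\rho(f)))\big),\qquad \rho\big(B(f,\rho(f))\big)=\Ent_\rho(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
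(1) Let $u=\sqrt f$. By homogeneity we may assume $\mu(u)=1$, so that $\Var_\mu(u)=\mu(f)-1$. If $\Var_\mu(u)\ge1$, then $\mu(f)\le2\Var_\mu(u)$ and the claim follows from \eqref{def}. So let $\Var_\mu(u)<1$. We have
\begin{equation}\label{el}
(f-4)^+\le\tfrac43(u-1)^2,\qquad B(f,1)\le B(f\vee4,4)+(2+\log4)(u-1)^2.
\end{equation}
The first bound follows from $(u-4)^2\ge0$. The second follows from \eqref{sq} when $u\le2$. For $u>2$ it follows from
\[
B(f,1)-B(f,4)=u^2\log4-3\le\tfrac32u^2-3\le3(u-1)^2.
\]

Let $\vv=\mu((f-4)^+)$, so that $\vv\le\frac43\Var_\mu(u)<4$. Suppose that $\vv>0$. For $r\ge4$ we have $\vv\le\mu(T_r\circ f)\le2\vv$. Thus \eqref{var} and \eqref{def} yield
\[
\mu(B(T_r\circ f,\vv))\le C\I(T_r\circ f)+2D\vv+B(2\vv,\vv).
\]
Integrating against the measure $\pi$ of Lemma \ref{L2}, we obtain
\[
\mu(B(f\vee4,4))\le C\I(f)+(2D+\log4-1)\vv.
\]
This is also true when $\vv=0$. Since $\Ent_\mu(f)\le\mu(B(f,1))$, the claim follows from \eqref{el} and
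\[
\tfrac43(2D+\log4-1)+2+\log4<3D+4.
\]
The consequence of \eqref{poi} follows from \eqref{comp}.

(2) Let $u\ge0$ be bounded with $\mu(u>0)\le\frac12$. For $k\in\mathbb Z$, put
\[
A_k=\{u>2^k\},\qquad a_k=\mu(A_k),\qquad v_k=(2^{-k}u-1)^+\wedge1.
\]
Then $1_{A_{k+1}}\le v_k\le1_{A_k}$. We claim that
\begin{equation}\label{rec}
a_{k+1}\le2(C\vee W)\Q(v_k)+\tfrac18a_k.
\end{equation}
This is trivial if $a_k=0$. If $a_k>\e^{-16(D+1)}$, it follows from \eqref{wp}, since $\Var_\mu(v_k)\ge\frac12\mu(v_k^2)\ge\frac12a_{k+1}$ and $2\e^{-3}<\frac18$.

In the remaining case, let $\ell=\log(1+a_k^{-1})\ge16(D+1)$ and $f=v_k^2+a_k$. Then $\mu(f)\le2a_k$, $\sup f/\inf f\le\e^\ell$ and $\Q(\sqrt f)\le\Q(v_k)$. Apply \eqref{young} with $F=\ell1_{A_k}$, for which $\mu(\e^F)=2$. Together with \eqref{def} and \eqref{comp}, this gives
\[
\ell a_{k+1}\le\Ent_\mu(f)+\mu(f)\log2\le C(2+\ell)\Q(v_k)+2(D+1)a_k.
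\]
Dividing by $\ell$ proves \eqref{rec}.

We have $u=\sum_k2^kv_k$, and each $v_k$ is a non-decreasing function of $u$. Hence $\sum_k4^k\Q(v_k)\le\Q(u)$. Let $S=\sum_k4^ka_k<\infty$. Multiplying \eqref{rec} by $4^k$ and summing, we get $\frac14S\le2(C\vee W)\Q(u)+\frac18S$. Therefore
\[
\mu(u^2)\le\sum_k4^{k+1}(a_k-a_{k+1})=3S\le48(C\vee W)\Q(u).
\]
For a general bounded $u$ with median $a$, apply this to $(u-a)^+$ and $(u-a)^-$, and use $\Q((u-a)^+)+\Q((u-a)^-)\le\Q(u)$.

(3) By (1) and (2), it suffices to prove \eqref{wp} for some $W$. Suppose that it fails for every $W$. Then there are $f_n:E\to[1,2]$ with $\Q(f_n)\to0$ and $\inf_n\Var_\mu(f_n)>0$. We also have $\Q(f_n\log f_n)\to0$. Passing to a subsequence, we may assume that $f_n$ and $f_n\log f_n$ converge weakly in $L^2(\mu)$ to limits $a$ and $a'$.

By Mazur's lemma, $a$ is the $\mu$-a.e.\ limit of convex combinations of $f_n$ with $n\to\infty$. Since $\sqrt\Q$ is convex and the marginals of $\tilde J$ vanish on $\mu$-null sets, Fatou's lemma gives $\Q(a)=0$. So $a$ is constant, and likewise $a'$. By \eqref{comp},
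\[
h:=a'-a\log a=\lim_{n\to\infty}\Ent_\mu(f_n)>0.
\]
Fix $k\ge1$ and let $F=f_{n_1}\cdots f_{n_k}$. By \eqref{comp}, $\I(F)$ is at most $\sum_j\Q(f_{n_j})$ times a constant depending only on $k$. Let $n_k,n_{k-1},\dots,n_1$ tend to infinity one after another. Then
\[
\I(F)\to0,\qquad\mu(F)\to a^k,\qquad\mu(F\log F)\to ka'a^{k-1}.
\]
Thus \eqref{def} gives $ka^{k-1}h\le Da^k$, which is false for large $k$.
\end{proof}

\section{Perturbations of the modified log-Sobolev inequality}

Throughout this section we assume \eqref{mls} with $C>0$, and we look for $C_V$ such that
\begin{equation}\label{mlsV}
\Ent_{\mu_V}(f)\le C_V\,\mu_V(\Gamma(f,\log f)),\quad f\in\PP.
\end{equation}
Lipschitz perturbations are treated in \S3.1 and more general ones in \S3.2. Applications and the optimality of the results are discussed in \S3.3.

\subsection{Lipschitz perturbations}

\begin{thm}\label{T2}
Assume \eqref{mls}. Let $\mu(\e^V)=1$ and $\Gamma(V,V)\le L^2$.
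\begin{itemize}
\item[$(1)$] If $q$ is reversible, then \eqref{mlsV} holds with
\[
C_V=c\,C\exp\big(\sigma+6\sqrt\sigma\big),\qquad\sigma=CL^2.
\]
\item[$(2)$] If $q$ is arbitrary and $|V(x)-V(y)|\le K$ for $\mu(\dd x)q(x,\dd y)$-a.e.\ $(x,y)$, then \eqref{mlsV} holds with
\[
C_V=c\,\e^KC\exp\big(\sigma+6\sqrt\sigma\big),\qquad\sigma=\e^{2K}CL^2.
\]
\end{itemize}
\end{thm}

In (1), neither the jump rates nor the increments of $V$ need be bounded. In both cases the integrability of $\e^V$ is automatic, by step (a) below, so $\mu(\e^V)=1$ is only a normalization.

The proof rests on the following lemma, which is stated for a general dissipation because it is used again in Section 4. Its step (b) follows the diffusion argument, see \cite{AS,CG}. The exponent is determined in step (c), where Herbst's argument is applied to the positive part of $\log f+V$ rather than to $V$.

\begin{lem}\label{L3}
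Let $\mu(\e^V)=1$, let $\I_V$ be a dissipation, and let $A,\kappa>0$. Assume that for all $f\in\PP$, $n\ge1$ and $\tau\in(0,1]$, the function $H=(\log f+V)^+\wedge n$ satisfies
\begin{equation}\label{H}
\Ent_\mu(\e^{\tau H})\le\tau^2\big\{A\I_V(f)+\kappa\mu(\e^{\tau H})\big\}.
\end{equation}
Assume also that, for constant $f$, the same holds with $H=(\log f-V)^+\wedge n$. Then
\[
\Ent_{\mu_V}(f)\le cA(1+\kappa)^2\e^{\kappa+3\sqrt\kappa}\,\I_V(f),\quad f\in\PP.
\]
\end{lem}

\begin{proof}
We recall Herbst's argument (see \cite{BLM}). Let $F$ be bounded with $\Ent_\mu(\e^{\tau F})\le s\tau^2\mu(\e^{\tau F})$ for $\tau\in(0,1]$. Then $\tau^{-1}\log\mu(\e^{\tau F})$ has derivative at most $s$. Integrating this bound, and separately letting $\tau\to0$ in the hypothesis, we get
\begin{equation}\label{herbst}
\log\mu(\e^F)\le\mu(F)+s,\qquad\Var_\mu(F)\le2s.
\end{equation}

(a) Let $V_n=(V\wedge n)\vee(-n)$, so that $n\pm V_n=(n\pm V)^+\wedge2n$. Since $\I_V$ vanishes on constants, \eqref{herbst} applies to $\pm V_n$ with $s=\kappa$. Hence $\mu(\e^{V_n})\mu(\e^{-V_n})\le\e^{2\kappa}$. By Fatou's lemma, $\mu(\e^V)\mu(\e^{-V})\le\e^{2\kappa}$.

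(b) Let $g=f\e^V$ and $g_n=(g\wedge\e^n)\vee\e^{-n}$. Use \eqref{H} with $\tau=1$, and with $(\e^nf,2n)$ in place of $(f,n)$. By homogeneity this reads $\Ent_\mu(g_n)\le A\I_V(f)+\kappa\mu(g_n)$. Fatou's lemma now gives
\[
\Ent_\mu(g)\le A\I_V(f)+\kappa\mu_V(f).
\]
The case $f=1$ shows that $V\in L^1(\mu_V)$. So, by \eqref{young}, for any $\vv>0$,
\begin{equation}\label{change}
\Ent_{\mu_V}(f)=\Ent_\mu(g)-\mu(gV)\le\Big(1+\frac1\vv\Big)\Ent_\mu(g)+\frac{\log\mu(\e^{-\vv V})}{\vv}\,\mu_V(f).
\end{equation}
Taking $\vv=1$ and using (a), we obtain
\begin{equation}\label{defV}
\Ent_{\mu_V}(f)\le2A\I_V(f)+4\kappa\mu_V(f),\quad f\in\PP.
\end{equation}

(c) Let $M=\exp(\kappa+1+3\sqrt{\kappa+1})$. We claim that
\begin{equation}\label{key}
\mu_V(f)\le M\big\{A\I_V(f)+4\mu_V(f1_S)\big\},\quad f\in\PP,\ \ \mu(S)\ge\tfrac12.
\end{equation}
By homogeneity we may assume that the expression in braces equals one. Then $\mu(S\cap\{g>1\})\le\mu_V(f1_S)\le\frac14$, so $\mu(H=0)\ge\frac14$. Moreover, $H\ge0$ gives $A\I_V(f)\le1\le\mu(\e^{\tau H})$. Hence \eqref{herbst} applies to $H$ with $s=\kappa+1$. In particular,
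\[
\tfrac14\mu(H)^2\le\Var_\mu(H)\le2(\kappa+1),
\]
so $\mu(H)\le3\sqrt{\kappa+1}$ and $\mu(\e^H)\le M$. Letting $n\to\infty$ gives $\mu_V(f)\le\mu(g\vee1)\le M$, which is \eqref{key}.

(d) Let $\Q_V$ be the quadratic form of $\I_V$. Let $v:E\to[0,1]$ be measurable with $\mu$-median $a$, and let $\vv>0$. Apply \eqref{key} to $f=((v-a)^\pm)^2+\vv$ and $S=\{(v-a)^\pm=0\}$, use \eqref{comp}, and add the two inequalities. This gives
\[
\Var_{\mu_V}(v)\le MA\big(2+\log(1+\vv^{-1})\big)\Q_V(v)+8M\vv.
\]
Choose $\vv=\e^{-64\kappa-19}/(8M)$, so that $\log(1+\vv^{-1})\le c(1+\kappa)$. Then $(\mu_V,\Q_V)$ satisfies \eqref{wp} with $D=4\kappa$ and $W=cA(1+\kappa)M$. By \eqref{defV} and Theorem \ref{T1}(1)--(2), the tight inequality holds with constant
\[
2A+48(12\kappa+4)(2A\vee W)\le cA(1+\kappa)^2\e^{\kappa+3\sqrt\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We verify \eqref{H} for $\I_V(f)=\mu_V(\Gamma(f,\log f))$. For a function $F$ and a pair $(x,y)$, write
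\[
\Delta F=F(y)-F(x),\qquad\theta_F=\int_0^1\e^{(1-r)F(x)+rF(y)}\dd r,
\]
so that $\Delta(\e^F)\Delta F=\theta_F(\Delta F)^2$. Let $\ell=\log f$, $h=\ell+V$ and $H=h^+\wedge n$. Then \eqref{mls} gives
\begin{equation}\label{start}
\Ent_\mu(\e^{\tau H})\le\frac{C\tau^2}2\int_{E\times E}\theta_{\tau H}(\Delta H)^2\,\mu(\dd x)q(x,\dd y).
\end{equation}
We have $0\le\tau H\le H$, and truncation decreases both $|\Delta(\e^h)|$ and $|\Delta h|$. Therefore
\[
\theta_{\tau H}(\Delta H)^2\le\theta_H(\Delta H)^2\le\theta_h(\Delta h)^2\le\e^{V(x)\vee V(y)}\theta_\ell(\Delta h)^2.
\]
Fix $\eta\in(0,1]$ and split the pairs into two classes. If $|\Delta\ell|\ge\eta|\Delta V|$, then
\begin{equation}\label{c1}
\theta_{\tau H}(\Delta H)^2\le(1+\eta^{-1})^2\,\e^{V(x)\vee V(y)}\,\theta_\ell(\Delta\ell)^2.
\end{equation}
Otherwise $|\Delta H|\le|\Delta h|\le(1+\eta)|\Delta V|$, and
\begin{equation}\label{c2}
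\theta_{\tau H}(\Delta H)^2\le(1+\eta)^2\,\theta_{\tau H}(\Delta V)^2.
\end{equation}

In case (1), use $\e^{V(x)\vee V(y)}\le\e^{V(x)}+\e^{V(y)}$ in \eqref{c1} and $\theta_{\tau H}\le\frac12(\e^{\tau H(x)}+\e^{\tau H(y)})$ in \eqref{c2}. By reversibility, \eqref{start} becomes
\[
\Ent_\mu(\e^{\tau H})\le\tau^2\big\{2C(1+\eta^{-1})^2\I_V(f)+(1+\eta)^2\sigma\mu(\e^{\tau H})\big\}.
\]
In case (2), use $\e^{V(x)\vee V(y)}\le\e^{K+V(x)}$ in \eqref{c1}. For the pairs in \eqref{c2} we have $|\Delta H|\le2K$, so $\theta_{\tau H}\le\e^{2K+\tau H(x)}$. We obtain the same estimate with $\e^KC$ in place of $2C$.

Now take $\eta=(1+\sqrt\sigma)^{-1}$. Then \eqref{H} holds with $\kappa=(1+\sqrt\sigma)^2$, and with $A=2C(2+\sqrt\sigma)^2$ in case (1) and $A=\e^KC(2+\sqrt\sigma)^2$ in case (2). The computation applies equally to $-V$. Since $\kappa+3\sqrt\kappa=\sigma+5\sqrt\sigma+4$ and $(1+\sqrt\sigma)^6\le c\,\e^{\sqrt\sigma}$, Lemma \ref{L3} completes the proof.
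\end{proof}

\subsection{An integrability condition}

The square field overestimates the cost of large increments. The appropriate substitute for $|\nabla V|^2$ is
\[
\Psi(V)(x)=\int_E\psi\big((V(x)-V(y))^+\big)\,q(x,\dd y),\qquad\psi(s)=s(1-\e^{-s}).
\]
It is quadratic in small increments, linear in large ones, and at most $2\Gamma(V,V)$.

\begin{thm}\label{T3}
Let $q$ be reversible and assume \eqref{mls}. Let $V$ be a measurable real function such that
\begin{equation}\label{ASc}
\mu(\e^{\lambda\Psi(V)})<\infty\ \text{ for some }\lambda>C,\qquad\mu(\e^{-\vv V})<\infty\ \text{ for some }\vv>0.
\end{equation}
Then $\mu(\e^V)<\infty$. After normalizing so that $\mu(\e^V)=1$, inequality \eqref{mlsV} holds for some $C_V<\infty$.
\end{thm}

\begin{proof}
By reversibility, $\mu(\Gamma(g,\log g))=\mu(g\Psi(\log g))$ for positive $g$. Replacing $g$ by $g\vee\delta$ does not increase the left side. Letting $\delta\to0$, we deduce from \eqref{mls} that
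\[
\Ent_\mu(g)\le C\mu(g\Psi(\log g))\quad\text{for all bounded }g>0.
\]
The function $\sqrt\psi$ is increasing and vanishes at zero. It is concave, being the geometric mean of two concave functions, and hence subadditive. So, for $f\in\PP$, $g=f\e^{V\wedge n}$ and $\eta>0$,
\[
\Psi(\log g)\le(1+\eta)\Psi(V)+(1+\eta^{-1})\Psi(\log f).
\]
Moreover, $f\Psi(\log f)\le2\Gamma(f,\log f)$, and by \eqref{young},
\[
\lambda\mu(g\Psi(V))\le\Ent_\mu(g)+\mu(g)\log\mu(\e^{\lambda\Psi(V)}).
\]
Choose $\eta$ with $C(1+\eta)<\lambda$. As $\Ent_\mu(g)<\infty$, we may absorb the entropy term on the right. This gives constants $C_1,C_2$, independent of $n$ and $f$, such that
\begin{equation}\label{abs}
\Ent_\mu(f\e^{V\wedge n})\le C_1\mu\big(\e^{V\wedge n}\Gamma(f,\log f)\big)+C_2\mu(f\e^{V\wedge n}).
\end{equation}

For $f=1$, this says that the probability densities $\e^{V\wedge n}/\mu(\e^{V\wedge n})$ have bounded entropy, so they are uniformly integrable. They would tend to zero pointwise if $\mu(\e^V)=\infty$. Hence $\mu(\e^V)<\infty$, and we may assume $\mu(\e^V)=1$.

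Let $n\to\infty$ in \eqref{abs} and use \eqref{change} with the second condition in \eqref{ASc}. We obtain \eqref{def} for $\mu_V$ and $\I_V(f)=\mu_V(\Gamma(f,\log f))$. The jump measure of $\I_V$ is
\[
\tfrac12(\e^{V(x)}+\e^{V(y)})\,\mu(\dd x)q(x,\dd y).
\]
It is symmetric, and its marginals vanish on $\mu_V$-null sets. If $\mu_V(\Gamma(u,u))=0$ for a bounded $u$, then $\mu(\Gamma(u,u))=0$, so $u$ is a.e.\ constant by \eqref{mls} and Lemma \ref{L1}. Thus $\I_V$ is irreducible, and Theorem \ref{T1}(3) applies.
\end{proof}

The proof that $\mu(\e^V)<\infty$ uses only the first condition in \eqref{ASc}. Since $\Psi(-tV)\le t\Psi(-V)$ for $t\in(0,1]$, the second condition therefore holds as soon as $\Psi(-V)$ has some exponential moment.

\subsection{Examples}

We begin with an application in which the reference measure has no log-Sobolev inequality.

\begin{exa}\label{E1}
Let $\mu$ be the law of a Poisson process with $\sigma$-finite intensity $\nu$, and let $\nabla_zf(\xi)=f(\xi+\delta_z)-f(\xi)$. Suppose that $\mu(\e^V)=1$ and
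\[
|\nabla_zV|\le K,\qquad\int|\nabla_zV|^2\,\nu(\dd z)\le L^2.
\]
Then, with $\sigma=\e^{2K}L^2$,
\[
\Ent_{\mu_V}(f)\le c\,\e^{K+\sigma+6\sqrt\sigma}\,\mu_V\Big(\int\nabla_zf\,\nabla_z\log f\,\nu(\dd z)\Big),\quad f\in\PP.
\]
\end{exa}

\begin{proof}
Take $q(\xi,\cdot)=2\int\delta_{\xi+\delta_z}\,\nu(\dd z)$, so that $\Gamma(f,g)=\int\nabla_zf\,\nabla_zg\,\nu(\dd z)$. Wu's inequality \cite{Wu} states that \eqref{mls} holds with $C=1$. Now apply Theorem \ref{T2}(2).
\end{proof}

The next two examples show that the exponent in Theorem \ref{T2}(1) and the threshold in Theorem \ref{T3} are optimal.

\begin{exa}\label{E2}
Let $\mu$ be uniform on $\{-1,1\}^N$ with $N\ge4$, and let $q$ flip each coordinate at rate $\frac12$. Let $Z=N^{-1/2}\sum_ix_i$ and $V=t|Z|-\log\mu(\e^{t|Z|})$, where $t>0$. Then Theorem \ref{T2}(1) applies with $C=\frac12$ and $\sigma=t^2/2$, and the best constant in \eqref{mlsV} satisfies
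\begin{equation}\label{low}
\liminf_{N\to\infty}C_V\ge\tfrac14\big(\e^{\sigma-3\sqrt\sigma}-1\big).
\end{equation}
\end{exa}

\begin{proof}
Gross' two-point inequality \cite{G} bounds the entropy of a function with values $a,b$ by $\frac12(\sqrt a-\sqrt b)^2\le\frac18(a-b)\log(a/b)$. By tensorization, \eqref{mls} holds with $C=\frac12$. Also $\Gamma(V,V)\le t^2$.

Let $u=(Z\wedge1)\vee(-1)$ and $p=\mu_V(|Z|\le2)$. Then $\Gamma(u,u)\le1_{\{|Z|\le2\}}$, and $\Var_{\mu_V}(u)\ge1-p$ by symmetry. The last assertion of Lemma \ref{L1} gives $1-p\le4C_Vp$. Finally,
\[
p\le\e^{2t}/\mu(\e^{tZ})\longrightarrow\e^{2t-t^2/2}\le\e^{3\sqrt\sigma-\sigma}.\qedhere
\]
\end{proof}

\begin{exa}\label{E3}
Let $\mu$ be the Poisson distribution with mean one, with $q(k,k+1)=1$ and $q(k,k-1)=k$. Then \eqref{mls} holds with $C=1$ by \cite{Wu}. Choose $V$ so that $\mu_V(k)$ is proportional to $(k+1)^{-2}$. Then $V$ is bounded below and $\mu(\e^{\lambda\Psi(V)})<\infty$ for every $\lambda<C$, but \eqref{mlsV} fails.
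\end{exa}

\begin{proof}
Up to a constant, $V(k)=\log k!-2\log(k+1)$. For large $k$ we have $0\le V(k)-V(k-1)\le\log k$, and so $\Psi(V)(k)\le k\log k$. The integrability follows from Stirling's formula. For $u_n(k)=(k/n-1)^+\wedge1$ we have
\[
\Gamma(u_n,u_n)\le\frac cn1_{[n,2n]},\qquad\mu_V(\Gamma(u_n,u_n))\le\frac c{n^2},\qquad\Var_{\mu_V}(u_n)\ge\frac1{cn}.
\]
Thus even the Poincar\'e inequality fails.
\end{proof}

When the increments of $V$ are unbounded, the perturbed kernel in Theorem \ref{T3} cannot be replaced by the Metropolis kernel. Indeed, $q(x,\dd y)=\mu(\dd y)$ satisfies \eqref{mls} with $C=1$, and \eqref{ASc} holds whenever $|V|$ has all exponential moments. The Metropolis chain leaves $x$ at rate at most $\e^{-V(x)}$, so it has no spectral gap unless $V$ is essentially bounded above.

\section{Perturbations of the approximate tensorization of entropy}

Let $E=E_1\times\dots\times E_N$. Suppose that there are measurable functions $\omega_i\ge0$, with $\omega_i$ independent of the $i$-th coordinate, such that
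\begin{equation}\label{bd}
|V(x)-V(y)|\le\omega_i(x)\ \text{ if }x_j=y_j\text{ for all }j\ne i,\qquad\sum_{i=1}^N\omega_i^2\le L^2.
\end{equation}
This is the bounded differences condition. It allows the oscillation of $V$ to be as large as $L\sqrt N$, so the Holley--Stroock argument gives no dimension-free bound.

\begin{thm}\label{T4}
Assume \eqref{at} with $C\ge1$. Let $V$ satisfy \eqref{bd} and $\mu(\e^V)=1$. Then $\mu_V$ satisfies \eqref{at} with constant
\[
C_V=c\,C\exp\big(\sigma+8\sqrt\sigma\big),\qquad\sigma=CL^2/8.
\]
\end{thm}

\begin{proof}
The conditional laws of $\mu_V$ are $\mu_{V,i}^x=\e^V\mu_i^x/\mu_i^x(\e^V)$. We verify \eqref{H} for
\[
\I_V(f)=\sum_{i=1}^N\int\Ent_{\mu_{V,i}^x}(f)\,\mu_V(\dd x)=\sum_{i=1}^N\int\mu_i^x(\e^V)\Ent_{\mu_{V,i}^x}(f)\,\mu(\dd x).
\]
Fix $i$ and $x$, and write $\rho=\mu_i^x$, $\omega=\omega_i(x)$ and $f_0=\mu_{V,i}^x(f)$. Let $T(t)=((t\vee1)\wedge\e^n)^\tau$, and define on the fibre
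\[
g=T(f\e^V)=\e^{\tau H},\qquad g_0=T(f_0\e^V),\qquad b=\rho(g_0),\qquad R=\rho(B(g,g_0)).
\]
The map $T$ is $\tau$-Lipschitz and $(\log T)'(t)\le\tau/t$. So \eqref{int} gives
\begin{equation}\label{R}
R\le\tau^2\rho\big(\e^VB(f,f_0)\big)=\tau^2\mu_i^x(\e^V)\Ent_{\mu_{V,i}^x}(f).
\end{equation}

The oscillation of $\log g_0$ on the fibre is at most $\tau\omega$. Hence $|\log(g_0/b)|\le\tau\omega$. Its variance under any probability measure on the fibre is at most $\tau^2\omega^2/4$, so, as in Hoeffding's lemma,
\begin{equation}\label{hoef}
\Ent_\rho(g_0)=b\int_0^1s\Var_{g_0^s\rho/\rho(g_0^s)}(\log g_0)\,\dd s\le\tfrac18\tau^2\omega^2b.
\end{equation}
To pass from $g_0$ to $g$, we use the identity
\[
B(g,b)=B(g,g_0)+B(g_0,b)+(g-g_0)\log(g_0/b).
\]
We also use $B(g,g_0)\ge gs-g_0(\e^s-1)$, valid for all real $s$, which implies
\begin{equation}\label{leg}
(g-g_0)s\le B(g,g_0)+g_0s^2,\quad|s|\le1.
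\end{equation}
Let $\eta=(2+3\sqrt\sigma)^{-1}$. Then $\eta\le\frac12$, and $\eta L\le1$ because $L^2\le8\sigma$. Taking $s=\eta\log(g_0/b)$ in \eqref{leg} and using \eqref{hoef}, we obtain
\[
\Ent_\rho(g)\le\rho(B(g,b))\le(1+\eta^{-1})R+\big(\tfrac18+\eta\big)\tau^2\omega^2b.
\]
Taking $s=-\eta$ in \eqref{leg} gives $(1-\eta)b\le\rho(g)+R/\eta$, and hence $b\le(1+2\eta)\rho(g)+2R/\eta$. Since $\omega\le L$ and $(1+8\eta)(1+2\eta)\le(1+5\eta)^2$, it follows that
\[
\Ent_\rho(g)\le\frac{2(1+L^2)}\eta R+\frac{(1+5\eta)^2}8\,\tau^2\omega^2\rho(g).
\]

Now insert \eqref{R}, integrate over $x$ and sum over $i$. As $\omega_i$ is constant on the $i$-th fibres,
\[
\sum_{i=1}^N\int\omega_i(x)^2\mu_i^x(\e^{\tau H})\,\mu(\dd x)=\mu\Big(\e^{\tau H}\sum_{i=1}^N\omega_i^2\Big)\le L^2\mu(\e^{\tau H}).
\]
Moreover, $(1+5\eta)\sqrt\sigma\le2+\sqrt\sigma$. So \eqref{at} yields \eqref{H} with
\[
A=2C(1+8\sigma)(2+3\sqrt\sigma),\qquad\kappa=(2+\sqrt\sigma)^2.
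\]
The same computation applies to $-V$. Since $\kappa+3\sqrt\kappa=\sigma+7\sqrt\sigma+10$, the assertion follows from Lemma \ref{L3}.
\end{proof}

We close with the case of product measures, for which \eqref{at} holds with $C=1$ (see \cite{BLM}).

\begin{exa}\label{E4}
Let $\mu$ be any product probability measure on $E$, and let $V$ satisfy \eqref{bd} and $\mu(\e^V)=1$.
\begin{itemize}
\item[(1)] The measure $\mu_V$ satisfies \eqref{at} with $C_V=c\exp(L^2/8+3L)$, whatever $N$ and the marginals of $\mu$. Hence each step of the random-scan Gibbs sampler for $\mu_V$ contracts relative entropy by the factor $1-(NC_V)^{-1}$.
\item[(2)] The coefficient $\frac18$ in this bound cannot be decreased.
\end{itemize}
\end{exa}

\begin{proof}
The bound in (1) is Theorem \ref{T4} with $C=1$. One step of the sampler sends a density $f$ with respect to $\mu_V$ to $N^{-1}\sum_i\mu_{V,i}^{\,\cdot}(f)$. By convexity, the entropy of the new density is at most $\Ent_{\mu_V}(f)-N^{-1}\I_V(f)$, which gives the contraction. It extends from $\PP$ to all densities by truncation.

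For (2), take $\mu$, $V$, $u$ and $p$ as in Example \ref{E2}. Then \eqref{bd} holds with $\omega_i=2t/\sqrt N$ and $L=2t$, so again $\sigma=L^2/8=t^2/2$. Each conditional variance of $u$ is at most $1/N$ and vanishes when $|Z|>2$. Thus the quadratic form of $\I_V$ takes a value at most $p$ at $u$. By Lemma \ref{L1}, the best constant for $\mu_V$ in \eqref{at} is at least $(1-p)/(2p)$, and so it satisfies \eqref{low}.
\end{proof}

\end{document}
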